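\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\noindent
{\Large {\bf Polynomial tau-functions and rational solutions of the Drinfeld--Sokolov hierarchies of all affine types}}
\vskip 9mm
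\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We first list all polynomial tau-functions of the Drinfeld--Sokolov hierarchy attached to an arbitrary affine Kac--Moody algebra and a special vertex, and express them by a generalized Giambelli formula with unconstrained parameters. We then find, for every affine type and every vertex, all rational solutions that are bounded at infinity. Those with a given limit are parametrized by a finite product of affine flag varieties. The list is complete already for a single equation whose degree is greater than one and prime to the (twisted) Coxeter number: if the initial value of a local holomorphic solution is holomorphic at infinity, then the solution is rational and belongs to the list.
\end{abstract}

\section{Introduction}

Rational solutions of soliton equations are usually obtained from polynomial tau-functions. For the KdV equation the picture has long been complete. The polynomial tau-functions are the Adler--Moser polynomials, their degrees are the triangular numbers, and they give all rational solutions that vanish at infinity \cite{AMM}, \cite{AM}. The corresponding potentials are characterized by the meromorphy of all eigenfunctions \cite{DG} (see \cite{GM} for a recent extension), and they form the affine Grassmannian of $SL_2$ \cite{SW}. For the KP hierarchy, and hence for the Gelfand--Dickey hierarchies, the rational solutions are described by Wilson's adelic Grassmannian \cite{Kr}, \cite{W}, \cite{Il}.

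Kac and van de Leur determined the polynomial tau-functions of the KP hierarchy and its reductions \cite{KL1}, of the BKP and DKP hierarchies \cite{KL2}, of the CKP hierarchy and its reductions \cite{KL3}, and of the reduced BKP hierarchy \cite{KL4}. Their method uses free fermions and applies to classical types. The reductions just mentioned are among the hierarchies that Drinfeld and Sokolov \cite{DS} attached to all affine Kac--Moody algebras. For arbitrary untwisted type, Cafasso, du Crest de Villeneuve and Yang \cite{CDY} built examples of polynomial tau-functions from nilpotent loops and, referring to \cite{KW}, stated the determination of all of them as an open problem. Families of rational solutions of the modified hierarchies of types $A_n^{(1)}$, $A_{2n}^{(2)}$ and $C_n^{(1)}$ were constructed in \cite{VW}, \cite{VWo}.

There are thus two questions. What are all the polynomial tau-functions? What are all the bounded rational solutions of the differential equations themselves? In this paper we answer both, for all affine types.

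A Drinfeld--Sokolov hierarchy is a system of Lax equations
\[
\frac{\partial L}{\partial t_j}=[M_j,L],\qquad L=\partial-\Lambda-u,\qquad \partial=\frac{\partial}{\partial x},\quad x=t_1 .
\]
Here $\Lambda=\sum_ie_i$ is the cyclic element of a loop algebra with spectral parameter $\lambda$, and $j$ runs over the positive exponents. The hierarchy also depends on a vertex, or a set of vertices, of the Dynkin diagram. The definitions are recalled in Section \ref{S2}.

Theorem \ref{Ttau} in Section \ref{S3} answers the first question for special vertices, which include those used in \cite{KL3} and \cite{CDY}. The polynomial tau-functions $\tau_{w;c}$, up to constant factors, correspond bijectively to the pairs consisting of a minimal coset representative $w$ in the affine Weyl group and an arbitrary vector $c\in\C^{\ell(w)}$. They satisfy the generalized Giambelli formula
\[
\tau_{w;c}(t)^{\kappa}={\rm const}\cdot\det\big(\chi_{\alpha\beta}(t;c)\big),
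\]
where $\kappa$ is a positive integer depending only on the hierarchy and the $\chi_{\alpha\beta}$ are explicit polynomials. When the basic module is a Fock space of the principal Heisenberg subalgebra, the completeness of this list also follows from \cite{PK}, \cite{KW}, \cite{HM}. In the other cases, such as $F_4^{(1)}$ and $G_2^{(1)}$, a tau-function is only one component of a vector in the module, and a different argument is required.

The main result is Theorem \ref{Tmain} in Section \ref{S5}. It holds for every affine type and every set of vertices. Let $u(x)$ be holomorphic at $x=\infty$, with an arbitrary value there. We prove that the following are equivalent:
\begin{itemize}
\item one equation of the hierarchy, of degree $j>1$ prime to the (twisted) Coxeter number, has a local holomorphic solution with initial value $u$;
\item $u$ is rational and the linear problem has only meromorphic solutions;
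\item $u$ comes, by an explicit construction, from a unique point of a finite product $X_A$ of affine flag varieties, determined by $A=\Lambda+u(\infty)$.
\end{itemize}
If $u(\infty)=0$, these are the solutions given by the polynomials $\tau_{w;c}$. For the usual hierarchy of a simple Lie algebra $\fa$ and an arbitrary $u(\infty)$ we have
\begin{equation}
\label{product}
X_A=\prod_{a\in\C}\Gr(\fm_a),
\end{equation}
where $\fm_a$ is the derived algebra of the centralizer in $\fa$ of the semisimple part of $A|_{\lambda=a}$, and $\Gr$ is the affine Grassmannian of the simply connected group. This is the analogue of the adelic Grassmannian for an arbitrary simple Lie algebra.

The analytic part of the proof is in Section \ref{S4}. It uses Domrin's idea \cite{Do} that holomorphy in time forces Gevrey bounds on formal scattering data. We combine these bounds with an opposite inequality, coming from $x=\infty$, which forces the resolvent to be rational in $\lambda$. Section \ref{S6} compares the results with the classical cases.

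\section{The Drinfeld--Sokolov hierarchies}
\label{S2}

We begin with standard material from \cite{Kac}, \cite{DS}, \cite{HM}, \cite{LWZ}. Let $\hat\fg$ be the derived affine Kac--Moody algebra of type $X_N^{(k)}$, with Cartan matrix $(a_{ij})_{i,j\in I}$, Chevalley generators $e_i,f_i$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $\fg$ be its quotient by the centre, with invariant form $(\cdot|\cdot)$. Let $\fa$ be the simple Lie algebra of type $X_N$, let $\mathbf A$ be its simply connected group, and let $h$ be $k$ times the Coxeter number of $\hat\fg$. There is an automorphism $\sigma$ of $\fa$ of order $h$ such that
\[
\fg=\{X\in\fa[z,z^{-1}]\mid X(\epsilon z)=\sigma X(z)\},\qquad \epsilon=e^{2\pi i/h},
\]
and the degree in $z$ gives the principal gradation $\fg=\bigoplus_n\fg^n$. Put $\lambda=z^h$. A bar denotes completion in $z^{-1}$, and $\fg^n$ is identified with $\hat\fg^n$ for $n\ne0$.

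Write $\Lambda=\sum_ie_i=zE$. The element $E\in\fa$ is regular semisimple. On its centralizer $\ft$ the automorphism $\sigma$ has no non-zero fixed vectors, and its eigenvalue $\epsilon$ is simple. The algebra $\fs=\fg\cap\ft[z,z^{-1}]$ has a homogeneous basis $\Lambda_j$, indexed by the exponents with multiplicities, with $\Lambda_1=\Lambda$ and $\Lambda_{j+h}=\lambda\Lambda_j$. Its preimage in $\hat\fg$ is the principal Heisenberg subalgebra. Since $\sigma$ preserves the coroot lattice of $\ft$, Galois conjugation shows that
\begin{equation}
\label{regular}
\mbox{every $j$ prime to $h$ is an exponent, and $z^{-j}\Lambda_j\in\ft$ is regular.}
\end{equation}

Fix a non-empty subset $J\subset I$. Define a second gradation $\fg=\bigoplus_n\fg_n$ by $\deg e_i=1$ for $i\in J$ and $\deg e_i=0$ otherwise. Put
\[
\fp=\fg_{\ge0},\quad \fl=\fg_0,\quad \fb=\fl\cap\fg^{\le0},\quad \fn=\fl\cap\fg^{<0},\quad e=\sum_{i\notin J}e_i,
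\]
\[
N_-=\exp\bar\fg^{<0},\quad S_-=\exp\bar\fs^{<0},\quad U_-=\exp\bar\fg_{<0},\quad N=\exp\fn .
\]
Thus $N_-=U_-N$. Let $\pi$ be the projection onto $\fp$ along the part of negative degree in the second gradation. Choose a graded complement $V$ to $[e,\fn]$ in $\fb$. By Kostant's theorem \cite{Ko}, the points of $e+V$ are separated by the invariants of $\fl$, and $\fl=V\oplus[\fl,y]$ for all $y\in e+V$.

Every operator $\partial-\Lambda-q$ with $q(x)\in\fb$ is conjugate, by a unique $N$-valued function, to a unique {\it canonical form}
\[
L=\partial-\Lambda-u,\qquad u(x)\in V.
\]
Both $u$ and the conjugating function are differential polynomials in $q$. There exist $U\in\bar\fg^{<0}$ and $H\in\bar\fs^{<0}$, whose coefficients are differential polynomials in $u$ without constant term, such that
\begin{equation}
\label{dress}
e^{-\ad U}L=\partial-\Lambda-H.
\end{equation}
For $B\in\ft((z^{-1}))$ the series $R_B=e^{\ad U}B$ commutes with $L$, and it is the same for all solutions $U,H$ of \eqref{dress}. The $j$-th equation of the hierarchy is
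\begin{equation}
\label{flow}
\frac{\partial L}{\partial t_j}=[M_j,L],\qquad M_j\in\pi R_{\Lambda_j}+\fn,
\end{equation}
where the summand in $\fn$ is the unique one for which $[M_j,L]\in V$. We have $M_1=\Lambda+u$, and \eqref{flow} implies
\begin{equation}
\label{Rflow}
\frac{\partial R_B}{\partial t_j}=[M_j,R_B].
\end{equation}
The hierarchies of KdV type correspond to $J=\{m\}$, and the modified ones to $J=I$.

Let $v$ be a highest weight vector of the integrable module $L(\sum_{i\in J}\omega_i)$, let $v^*$ be the dual functional, and put $\xi(t)=\sum_{j>0}t_j\Lambda_j$. For $\gamma\in N_-$ write, in the completed module and over $\C[[t]]$,
\begin{equation}
\label{tau}
e^{\xi(t)}\gamma v=\tau_\gamma(t)\,\gamma(t)v,\qquad \gamma(t)\in U_-,\qquad \tau_\gamma(t)=\langle v^*,e^{\xi(t)}\gamma v\rangle .
\end{equation}
The canonical form of $\gamma(t)^{-1}(\partial-\Lambda)\gamma(t)$ solves the hierarchy, and every formal power series solution arises in this way. The series $\tau_\gamma$ are the {\it tau-functions}. Replacing $\gamma$ by $s\gamma$ with $s\in S_-$ preserves the solution and multiplies $\tau_\gamma$ by the exponential of a linear form. A {\it polynomial tau-function} is a polynomial which, after a shift of finitely many times, is a non-zero multiple of some $\tau_\gamma$.

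Finally, let $G$ be the Kac--Moody group of $\hat\fg$ \cite{PK}, and let $P$ be the stabilizer of $\C v$. For a field $K\supset\C(\lambda)$ put
\[
\cG(K)=\{g\in\mathbf A(K[z]/(z^h-\lambda))\mid g(\epsilon z)=\sigma g(z)\}.
\]
Then $N_-$ is the group of elements of $\cG(\C((\lambda^{-1})))$ that equal $1$ at $z=\infty$. Let $\cP_0\subset\cG(\C((\lambda)))$ be the parahoric subgroup whose Lie algebra is the $\lambda$-adic completion of $\fp$. We have, compatibly with the adjoint actions \cite{PR},
\begin{equation}
\label{flag}
G/P=\cG(\C((\lambda)))/\cP_0 .
\end{equation}
In particular, $e^{\xi(t)}$ acts on $G/P$, and it preserves the Schubert cells.

\section{Polynomial tau-functions and the generalized Giambelli formula}
\label{S3}

In this section $J=\{m\}$. We call $m$ {\it special} if, up to a symmetry of the diagram, it is the vertex $0$ in the tables of \cite{Kac}, or if it is either end of the diagram $A_{2l}^{(2)}$. Then $\fl=\fa$, or $(\fa,\fl)$ is one of the pairs
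\[
(sl_{2l},sp_{2l}),\ (sl_{2l+1},sp_{2l}),\ (sl_{2l+1},so_{2l+1}),\ (so_{2l+2},so_{2l+1}),\ (E_6,F_4),\ (D_4,G_2).
\]
We use only the well-known property of these pairs that every invariant polynomial of $\fl$ extends to an invariant polynomial of $\fa$.

Let $W^m$ be the set of shortest representatives $w$ of the cosets $w\langle s_i\mid i\ne m\rangle$ in the Weyl group. Fix a reduced word $w=s_{i_1}\cdots s_{i_\ell}$ and put
\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},\qquad \dot w=\dot s_{i_1}\cdots\dot s_{i_\ell},\qquad \dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i).
\]
Choose a root vector $e_\alpha$ for each real root $\alpha$, and for $c\in\C^\ell$ let
\[
g_c=\exp(c_1e_{\beta_1})\cdots\exp(c_\ell e_{\beta_\ell}),\qquad
\tau_{w;c}(t)=\langle v^*,e^{\xi(t)}g_c\dot wv\rangle .
\]
By the Bruhat decomposition, the elements $g_c\dot w$ represent each point of $G/P$ exactly once.

Write $\deg\alpha$ for the coefficient of $\alpha_m$ in a root $\alpha$. The Frobenius coordinates of a partition are replaced by two finite sets of real roots,
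\[
\Phi_w=\{\alpha\mid\deg\alpha<0\le\deg w^{-1}\alpha\},\qquad
\Psi_w=\{\beta\mid\deg\beta\le0<\deg w^{-1}\beta\},
\]
and the hook Schur polynomials are replaced by
\begin{equation}
\label{chi}
\chi_{\alpha\beta}(t;c)=(\pi\, b\,e_\alpha\mid b\,e_\beta),\qquad b=\Ad(e^{\xi(t)}g_c).
\end{equation}
Only finitely many terms contribute to this pairing, so it is a polynomial in $t$ and $c$. Put $\kappa={\rm tr}_{\fl}(\ad e_m\ad f_m)$. For the vertex $0$ of an untwisted diagram this is twice the dual Coxeter number.

\begin{theorem}
\label{Ttau}
(a) Each $\tau_{w;c}$ is a polynomial tau-function. With $\deg t_j=j$, its degree is $d=\hgt(\omega_m-w\omega_m)$, and the coefficient of $t_1^d$ is
\begin{equation}
\label{hook}
\prod_{k=1}^\ell(\hgt\beta_k)^{\langle w\omega_m,\beta_k^\vee\rangle}.
\end{equation}
(b) We have $|\Phi_w|=|\Psi_w|$ and, up to a non-zero factor independent of $t$,
\begin{equation}
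\label{Giam}
\tau_{w;c}(t)^\kappa=\det\big(\chi_{\alpha\beta}(t;c)\big)_{\alpha\in\Phi_w,\ \beta\in\Psi_w}.
\end{equation}
(c) Let $m$ be special. Then every polynomial tau-function is a multiple of $\tau_{w;c}$ for exactly one pair $w\in W^m$, $c\in\C^{\ell(w)}$. Moreover, if a positive integer power of a tau-function is a polynomial, then so is the tau-function.
\end{theorem}

The proof needs two lemmas. The first rests on a Wronskian identity familiar from \cite{AM}, \cite{FZ}, \cite{MV}.

\begin{lemma}
\label{Lhook}
For any Weyl group element $w$ and any $i\in I$, let $y_{w,i}(x)=\langle v_i^*,e^{x\Lambda}\dot wv_i\rangle$, where $v_i$ is a highest weight vector of $L(\omega_i)$. Then
\[
y_{w,i}(x)=x^{\hgt(\omega_i-w\omega_i)}\prod_k(\hgt\beta_k)^{\langle w\omega_i,\beta_k^\vee\rangle}.
\]
\end{lemma}
{\bf Proof.} By homogeneity, $y_{w,i}$ is a constant $C_{w,i}$ times the stated power of $x$. The vector $v_i\otimes f_iv_i-f_iv_i\otimes v_i$ is singular, of the same weight for $\hat\fg$ as $\bigotimes_{k\ne i}v_k^{\otimes(-a_{ki})}$, so these two vectors generate isomorphic modules. Apply $e^{x\Lambda}\dot w$ to both and take the highest weight components. Since $f_iv_i=\dot s_iv_i$ and $v_i^*\circ\Lambda=v_i^*\circ e_i$, we get, for $\ell(ws_i)>\ell(w)$,
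\[
y_{w,i}\,y_{ws_i,i}'-y_{w,i}'\,y_{ws_i,i}=\prod_{k\ne i}y_{w,k}^{-a_{ki}} .
\]
Hence $C_{w,i}C_{ws_i,i}\hgt(w\alpha_i)=\prod_{k\ne i}C_{w,k}^{-a_{ki}}$, while $C_{ws_i,k}=C_{w,k}$ for $k\neq i$. By induction on the length, all these constants are non-zero. Define a character $C_w$ of the weight lattice by $C_w(\omega_k)=C_{w,k}$. The recursion becomes
\[
C_{ws_i}(\mu)=C_w(s_i\mu)\,\hgt(w\alpha_i)^{-\langle\mu,\alpha_i^\vee\rangle},
\]
and its solution is $C_w(\mu)=\prod_k(\hgt\beta_k)^{\langle w\mu,\beta_k^\vee\rangle}$. \hfill$\square$

\begin{lemma}
\label{Llin}
Let $m$ be special, $\gamma\in N_-$ and $0\ne X\in\bar\fg_{<0}$. Then $\langle v^*,e^{\xi(t)}\gamma Xv\rangle\ne0$.
\end{lemma}
{\bf Proof.} We first show that the $\fl$-components of the elements of $\fs$ span the centralizer $\fl^e$ of $e$. Realize $\fg$ as a loop algebra in a variable $y$ by means of the second gradation, using an automorphism $\sigma_m$ of $\fa$ with fixed algebra $\fl$. Then $\Lambda=e+yE_m$ with $E_m\in\fa$. An invariant polynomial of $\fl$ extends to an invariant polynomial $F$ of $\fa$, and by averaging we may take $F$ to be $\sigma_m$-invariant. The gradient $\nabla F(\Lambda)$ lies in $\fs\cap\fp$, and its $\fl$-component is $\nabla(F|_\fl)(e)$. These vectors span $\fl^e$ by \cite{Ko}.

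Taking the term of lowest degree in $t$, it now suffices to prove the following: if $X\in\fg^{-d}$, $d>0$, and $\langle v^*,e^{\xi}Xv\rangle=0$, then $X\in\fn$. For $d=1$ this is clear. For $d>1$, differentiation in $t_1$ and induction give $[\Lambda,X]\in\fn$. This element is orthogonal to $\fs$, hence to $\fl^e$. So it equals $[e,X']=[\Lambda,X']$ for some $X'\in\fn$ of principal degree $-d$. Then $X-X'\in\fs$ and $X'v=0$. By the Heisenberg relations, $\langle v^*,e^\xi(X-X')v\rangle$ is a linear form in $t$ which vanishes only if $X=X'$. \hfill$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{Ttau}.} (a) The vector $g_c\dot wv$ is $\dot wv$ plus finitely many vectors of higher weight. So $\tau_{w;c}$ is the homogeneous polynomial $\tau_{w;0}$ of degree $d$ plus terms of lower degree, and \eqref{hook} follows from Lemma \ref{Lhook}. In particular $\tau_{w;c}(x_0,0,0,\ldots)\ne0$ for some $x_0$. By the Birkhoff decomposition, $e^{x_0\Lambda}g_c\dot wv$ is then a multiple of $\gamma v$ with $\gamma\in N_-$. Thus a shift of $\tau_{w;c}$ is a multiple of $\tau_\gamma$.

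(b) Let $\fg$ act by the adjoint representation on the semi-infinite wedge space of $\fg$ whose vacuum $|0\rangle$ is the wedge of a homogeneous basis of $\fp$. The cocycle of this projective action vanishes on two root vectors unless their roots add up to zero. Hence the operators $e_i,f_i$ satisfy the defining relations of $\hat\fg$. The vacuum is killed by all $e_i$ and by $f_i$ for $i\ne m$, and $e_mf_m|0\rangle=\kappa|0\rangle$. So it is a highest weight vector of the same weight as $v^{\otimes\kappa}$, and
\[
\langle0|e^{\xi(t)}\gamma|0\rangle=\tau_\gamma(t)^\kappa,\qquad\gamma\in N_-.
\]
The vector $\gamma|0\rangle$ is the wedge of the subspace $\Ad(\gamma)\fp$. Take $\gamma$ as in (a) and undo the shift by $x_0$. We find that $\tau_{w;c}^\kappa$ is, up to a constant, the determinant of
\[
\pi b:\ \fp^w\to\fp,\qquad \fp^w=\Ad(\dot w)\fp,
\]
where both spaces are taken modulo $\fg^{>n}$ for a large $n$. These quotients have equal dimension, since the map is bijective at $t=(x_0,0,\ldots)$.

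The operator $b$ is unipotent on $\fp/\fg^{>n}$, so we may replace $\pi b$ by $b^{-1}\pi b$. This map is the identity on $\fp\cap\fp^w$. Its determinant is therefore that of the induced map $\fp^w/(\fp\cap\fp^w)\to\fp/(\fp\cap\fp^w)$. The $e_\alpha$ with $\alpha\in\Phi_w$ form a basis of the first space, and the $e_\beta$ with $\beta\in\Psi_w$ form a basis of the dual of the second. The matrix entries are $(b^{-1}\pi be_\alpha|e_\beta)=\chi_{\alpha\beta}$.

(c) Suppose that a positive power of $\tau_\gamma$ is a polynomial. Then $\tau_\gamma$ is independent of $t_j$ for some $j=1+nh$. Put $X=(1-\pi)\Ad(\gamma^{-1})\Lambda_j$. Then $\Lambda_j\gamma v=\gamma(C+X)v$ for a scalar $C$, so that
\[
0=\frac{\partial\tau_\gamma}{\partial t_j}=C\tau_\gamma+\langle v^*,e^{\xi}\gamma Xv\rangle .
\]
Setting $t=0$ gives $C=0$, and Lemma \ref{Llin} gives $X=0$.

It follows that $\Ad(\gamma^{-1})E$ is a polynomial in $z^{-1}$. It defines a map from the affine line to the closed orbit $\mathbf A/\mathbf T$ of $E$, where $\mathbf T=\exp\ft$. On the line, $\mathbf T$-bundles are trivial and maps to $\mathbf T$ are constant. Hence there is a unique $\varphi\in\mathbf A(\C[z^{-1}])$ with
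\[
\varphi(\infty)=1,\qquad \Ad(\varphi^{-1})E=\Ad(\gamma^{-1})E.
\]
Uniqueness implies $\varphi(\epsilon z)=\sigma\varphi(z)$. Thus $\varphi\in N_-$ and $\gamma\in S_-\varphi$.

By \eqref{flag}, $\Ad(\varphi)\fp=\Ad(g)\fp$ for some $g=g_c\dot w$. The vector $\varphi^{-1}gv$ of the completed module is an eigenvector of the preimage of $\fp$ in $\hat\fg$. It is killed by all $e_i$, so it is a multiple of $v$. Therefore $\tau_\gamma$ is a multiple of $\tau_{w;c}$ times the exponential of a linear form. This form is zero, because a power of $\tau_\gamma$ is a polynomial. Shifts of the times permute the $\tau_{w;c}$, so existence is proved.

For uniqueness, suppose that two points of $G/P$ have proportional tau-functions. After a common shift they are represented by $\gamma v$ and $\gamma e^Xv$, with $\gamma\in U_-$ and $X\in\bar\fg_{<0}$, and then $\tau_\gamma=\tau_{\gamma e^X}$. If $X\ne0$, let $X_1$ be its component of highest principal degree. The lowest term of $\tau_{\gamma e^X}-\tau_\gamma$ is $\langle v^*,e^\xi X_1v\rangle$, which is non-zero by Lemma \ref{Llin}. Hence $X=0$. \hfill$\square$

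\begin{remark}
In \cite{CDY} it was observed in examples that a finite sum representing the square of a tau-function is the square of a polynomial. Part (c) proves this in general. For a vertex that is not special, uniqueness in (c) can fail: for the middle vertex of $C_2^{(1)}$ the symmetry of the diagram interchanges the cells of $s_0s_1$ and $s_2s_1$ and preserves tau-functions. We make no claim about existence in (c) for such vertices. The results below hold for all $J$.
\end{remark}

\section{The resolvent of a potential holomorphic at infinity}
\label{S4}

From now on $J$ is arbitrary. Let $\Omega$ be a connected open subset of the Riemann sphere that contains $\infty$, and let $u:\Omega\to V$ be holomorphic. Differential polynomials in $u$ are holomorphic on $\Omega$, and their derivatives vanish at $\infty$. Put
\[
A=\Lambda+u(\infty),\qquad A_0=\Lambda+H(\infty),\qquad R=R_{A_0}=e^{\ad U}A_0 .
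\]
We call $R$ the {\it resolvent} of $u$. By \eqref{dress},
\begin{equation}
\label{res}
R'=[\Lambda+u,R],\qquad R(\infty)=A .
\end{equation}
We say that $R$ is {\it rational in $\lambda$} if $f(\lambda)R$ takes values in $\fp$ for some non-zero polynomial $f$. Since $A/z\to E$ as $z\to\infty$, the element $A(z)$ is regular semisimple for all but finitely many $z$.

\begin{theorem}
\label{Tres}
Each of the following conditions implies that $R$ is rational in $\lambda$.
\begin{itemize}
\item[(i)] For some $j>1$ prime to $h$ and some finite $x_0\in\Omega$, the $j$-th equation \eqref{flow} has a holomorphic solution near $(x,t_j)=(x_0,0)$ that equals $u$ at $t_j=0$.
\item[(ii)] The function $u$ is rational and, for every $z\in\C^\times$, all $\fa$-valued solutions of $Y'=[\Lambda+u,Y]$ are meromorphic on $\C$.
\end{itemize}
\end{theorem}

We first describe the expansions of $R$ at $x=\infty$ and at $z=\infty$.

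\begin{lemma}
\label{Lexp}
(a) Let $Y\ne0$ be a Laurent series in $x^{-1}$ that satisfies $Y'=[\Lambda+u,Y]$, either with coefficients in $\fa((z^{-1}))$, or with coefficients in $\fa$ at a value of $z$ for which $A(z)$ is regular semisimple. Then $Y=Y_0+O(x^{-1})$ with $0\ne Y_0\in\ker\ad A$.\\
(b) There is a monic non-constant $\Delta\in\C[\lambda]$ such that $R=\sum_{n\ge0}r_nx^{-n}$ with $r_n\in\Delta^{-2n}\fp$.
\end{lemma}
{\bf Proof.} Write $u=\sum u_ix^{-i}$ and $Y=\sum Y_nx^{-n}$. Let $\Pi$ be the projection onto $\ker\ad A$ along the image. Let $\Gamma$ be the inverse of $\ad A$ on the image, extended by zero on the kernel. Note that $\Pi[u_1,\Pi Y_n]=0$. The coefficients of $x^{-n}$ and $x^{-n-1}$ in the equation give
\[
\begin{aligned}
(1-\Pi)Y_n&=-\Gamma\Big((n-1)Y_{n-1}+\sum_{i\ge1}[u_i,Y_{n-i}]\Big),\\
n\,\Pi Y_n&=-\Pi\Big([u_1,(1-\Pi)Y_n]+\sum_{i\ge2}[u_i,Y_{n+1-i}]\Big).
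\end{aligned}
\]
Applied to the first non-zero coefficient, these formulas prove (a). The operators $\Pi$ and $\Gamma$ are defined over $\C(\lambda)$, and $\fp$ is a finitely generated $\C[\lambda]$-module. So we can choose $\Delta$ such that $\Delta\Pi$ and $\Delta\Gamma$ preserve $\fp$. Now (b) follows by induction from $r_0=A$. \hfill$\square$

\begin{lemma}
\label{LGev}
Let $j\ge1$, and let $B,Z_0\in\ft$ be regular. Let $M=z^jB+\sum_{i=1}^DM^{(i)}(s)z^{j-i}$, where $D\ge j$ and the $M^{(i)}$ are bounded holomorphic $\fa$-valued functions on a disc $|s|<\delta\le1$. Let $Z=Z_0+\sum_{k\ge1}Z_k(s)z^{-k}$ be a formal series with holomorphic coefficients which is conjugate to $Z_0$ and satisfies $\partial_sZ=[M,Z]$. Then
\[
|Z_k(0)|\le C^{k+1}(k!)^{1/j},
\]
where $C$ depends only on $B,Z_0,j,D,\delta$ and a bound for the $M^{(i)}$.
\end{lemma}
{\bf Proof.} Near $Z_0$, the orbit of $Z_0$ is a graph over $\ft^\perp$. Hence $Z=Z_0+Y+F(Y)$, where $Y=\sum_{k\ge1}Y_kz^{-k}$ is the $\ft^\perp$-component of $Z$, and $F$ is a holomorphic $\ft$-valued germ with $F(0)=0$. We use the Nagumo norms
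\[
\|f\|_k=(k!)^{-1/j}\sup_{|s|<\delta}(\delta-|s|)^k|f(s)| .
\]
They decrease with $k$ and satisfy $\|fg\|_{k+l}\le\|f\|_k\|g\|_l$. Cauchy's estimate on a circle of radius $(\delta-|s|)/(k+1)$, together with $(k+j)!\ge(k+1)^jk!$, gives $\|f'\|_{k+j}\le3\|f\|_k$.

The coefficient of $z^{j-k}$ in the equation is
\[
[B,Y_k]=\partial_sZ_{k-j}-\sum_{i=1}^D[M^{(i)},Z_{k-i}],
\]
and $\ad B$ is invertible on $\ft^\perp$. Thus $\|Y_k\|_k\le C_1\sum_{i=1}^D\|Z_{k-i}\|_{k-i}$. It follows that the series $y(w)=\sum_k\|Y_k\|_kw^k$ is majorized coefficientwise by
\[
C_2(w+\cdots+w^D)\big(1+y+\tilde F(y)\big),
\]
where $\tilde F$ is a convergent majorant of $F$. The equation obtained by setting $y$ equal to this expression has a convergent solution, by the implicit function theorem. That solution majorizes $y(w)$, by induction on $k$. The required bound follows. \hfill$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{Tres}.} Assume (i), and choose $\rho$ with $\{|x|\ge\rho\}\subset\Omega$. Below, $C$ denotes constants independent of $k$ and $n$.

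{\it Step 1: an upper bound.} Let $Z_0\in\ft$ be regular, and write $R_{Z_0}=\sum_kZ_k(x)z^{-k}$. Apply Lemma \ref{LGev} in the variable $x$, with $M=\Lambda+u$. This gives $|Z_k|\le C^{k+1}k!$ on each compact subset of $\Omega\setminus\{\infty\}$. By \eqref{regular} and \eqref{Rflow}, the lemma also applies in the variable $t_j$, with $M=M_j$. This gives $|Z_k|\le C^{k+1}(k!)^{1/j}$ on a disc around $x_0$. By the two-constants theorem there is $\theta\in(0,1)$ such that
\begin{equation}
\label{upper}
|Z_k(x)|\le C^{k+1}(k!)^\theta\qquad\mbox{for }|x|=\rho .
\end{equation}
The series $A_0/z\in E+z^{-1}\ft[[z^{-1}]]$ converges, because it has the same invariants as $A/z$ and the basic invariants are local coordinates on $\ft$ at $E$. So $R$ is a combination, with convergent coefficients, of finitely many series $R_{Z_0}$. Hence the coefficients of $z^{-1}R$ also satisfy \eqref{upper}.

{\it Step 2: expansion in powers of $\Delta$.} Let $\eta$ be the degree of $\Delta$ in $z$, and let $\nu$ be the amount by which $z^\eta$ shifts the second gradation. Put $\fq=\bigoplus_{0\le i<\nu}\fg_i$. Division with remainder gives $\fp=\fq\oplus\Delta\fp$ and a unique expansion
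\[
R=\pi R+\sum_{n\ge1}\Delta^{-n}Q_n(x),\qquad Q_n=\pi(\Delta^nR)-\Delta\,\pi(\Delta^{n-1}R)\in\fq .
\]
The function $Q_n$ involves only the coefficients of $z^{-k}$ in $R$ with $k\le n\eta+h$, and the coefficients of $\Delta^n$ are bounded by $C^n$. So Step 1 gives
\begin{equation}
\label{Qbound}
|Q_n(x)|\le C^{n}(n!)^{\theta\eta}\qquad\mbox{for }|x|=\rho.
\end{equation}
On the other hand, $Q_n$ vanishes at $x=\infty$ to order at least $n/2$, by Lemma \ref{Lexp}(b). Let $Q_n^k$ be its component of principal degree $k$, and let $\|\cdot\|$ be the $L^2$-norm on the circle $|x|=\rho$. Parseval's identity gives
\begin{equation}
\label{lower}
\|\partial Q_n^k\|\ge\frac n{2\rho}\|Q_n^k\| .
\end{equation}

For $Y\in\fq$ write $[\Lambda+u,Y]=D_0Y+\Delta D_1Y$ with $D_0Y,D_1Y\in\fq$. Here $z^\eta D_1Y$ is the $\fg_\nu$-component of $[\Lambda,Y]$. Thus $D_1$ is homogeneous of principal degree $1-\eta$, and $D_0$ raises the principal degree by at most $1$. Equation \eqref{res} gives
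\begin{equation}
\label{rec}
\partial Q_n=D_0Q_n+D_1Q_{n+1},\qquad n\ge1 .
\end{equation}

{\it Step 3: the expansion terminates.} Fix $\vartheta$ with $\theta<\vartheta<1$ and put
\[
b_n=(n!)^{-\vartheta\eta}\sum_kn^{\vartheta k}\|Q_n^k\| ,
\]
where $k$ runs over the finitely many principal degrees of $\fq$. By \eqref{Qbound}, $b_n\to0$. By \eqref{lower} and \eqref{rec},
\[
\frac n{2\rho}\,b_n\le Cn^{\vartheta}b_n+Cn^{\vartheta(1-\eta)}(n+1)^{\vartheta\eta}\,b_{n+1}\le C'n^\vartheta(b_n+b_{n+1}).
\]
Since $\vartheta<1$, this implies $b_n\le b_{n+1}$ for all large $n$. As $b_n\to0$, we get $b_n=0$ for all large $n$. So $\Delta^nR$ takes values in $\fp$ for some $n$.

Now assume (ii). As was done for KdV in \cite{GUW}, we use Halphen's theorem for systems, which is proved there. It states that if $Q(x)$ is a rational matrix bounded at $\infty$ and $Y'=QY$ has a meromorphic fundamental matrix, then it has one of the form $F(x)\exp(x\,{\rm diag}(\mu_1,\mu_2,\ldots))$, where $F$ is rational and the $\mu_i$ are the eigenvalues of $Q(\infty)$.

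Let $A(z)$ be regular semisimple. By this theorem, the equation $Y'=[\Lambda+u,Y]$ has $\dim\ft$ linearly independent rational solutions. By Lemma \ref{Lexp}(a), their values at $\infty$ form a basis of $\ker\ad A(z)$. So some rational solution has the value $A(z)$ at $\infty$, and its poles lie among those of $u$.

There are uncountably many such $z$, so for infinitely many of them this solution can be written with one and the same denominator. The coefficients of the numerator satisfy a finite inhomogeneous linear system over $\C[z,z^{-1}]$. Being solvable for infinitely many $z$, the system is solvable over $\C(z)$. We obtain a solution of \eqref{res} that is rational in $x$ and $z$. It equals $R$ by Lemma \ref{Lexp}(a). \hfill$\square$

\section{The adelic flag variety and rational solutions}
\label{S5}

For $a\in\C^\times$ let $\cP_a\subset\cG(\C((\lambda-a)))$ be the group of loops that are regular at $a$. For all $a\in\C$ put
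\[
\cF_a=\cG(\C((\lambda-a)))/\cP_a .
\]
Thus $\cF_0=G/P$, and for $a\ne0$ the choice of a root $z_a$ of $z^h=a$ identifies $\cF_a$ with $\Gr(\fa)$. Let $\cF$ be the set of families $(p_a)\in\prod_a\cF_a$ in which almost all $p_a$ are the base point. We denote all base points by $o$. We use three standard facts \cite{PR}, \cite{He}.
\begin{itemize}
\item Each $\cF_a$ is an increasing union of $\cP_a$-stable Schubert varieties, and these embed equivariantly in the projective spaces of finite-dimensional $\cP_a$-modules.
\item The group $\cG(\C(\lambda))$ acts transitively on $\cF$.
\item The points $\gamma o$ with $\gamma\in U_-\cap\cG(\C(\lambda))$ form an open subset $\cF^\circ$, the big cell. The loop $\gamma$ is determined by the point $\gamma o$ and depends algebraically on it.
\end{itemize}
The last fact says that the trivial bundle on $\mathbb P^1$, with level structure $U_-$ at $\lambda=\infty$, has neither automorphisms nor deformations, which reflects the decomposition $\bar\fg=\bar\fg_{<0}\oplus\fp$.

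Fix $u_\infty\in V$ and put $A=\Lambda+u_\infty$. This element lies in the Lie algebra of each pro-algebraic group $\cP_a$. Let $A_a^{ss}$ be its semisimple part there. Let $X_a$ be the connected component of $o$ in the fixed locus of $A_a^{ss}$ on $\cF_a$, and put
\[
X_A=\prod_{a\in\C}X_a\subset\cF .
\]
For $a\ne0$, the element $A_a^{ss}$ is conjugate under $\cP_a$ to the semisimple part of $A(z_a)$. Its fixed locus is the affine Grassmannian of the centralizing Levi subgroup. Hence $X_a\simeq\Gr(\fm_a)$, where $\fm_a$ is the derived algebra of that Levi subalgebra. In particular, almost all $X_a$ are points. For the vertex $0$ of an untwisted diagram the same description holds at $a=0$, which gives \eqref{product}. If $u_\infty=0$, then $X_A=G/P$ for every $J$.

Let $B_j\in\fp$ be the value of $M_j$ on the constant potential $u_\infty$, so that $B_1=A$. The bracket $[B_j,A]$ lies in $V$, and its $\fl$-component lies in $[\fl,e+u_\infty]$. Therefore it vanishes. Since $A$ is regular semisimple over $\C(\lambda)$, the $B_j$ also commute with each other. Below, all but finitely many $t_j$ are zero.

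\begin{theorem}
\label{Tmain}
(a) Let $p\in X_A$. For generic $t$ we have
\begin{equation}
\label{orbit}
\exp\Big(\sum_jt_jB_j\Big)p=\gamma(t)\,o,\qquad \gamma(t)\in U_-\cap\cG(\C(\lambda)),
\end{equation}
and the operator $\gamma(t)^{-1}(\partial-A)\gamma(t)$ has a canonical form $\partial-\Lambda-u_p(t)$. The function $u_p$ is a rational solution of the hierarchy, and it tends to $u_\infty$ as $x\to\infty$. Its initial value $u_p(x,0,0,\ldots)$ determines $p$.\\
(b) Let $u:\Omega\to V$ be holomorphic, with $u(\infty)=u_\infty$. Then conditions (i) and (ii) of Theorem \ref{Tres} and the following two conditions are all equivalent:
\begin{itemize}
\item[(iii)] the resolvent of $u$ is rational in $\lambda$;
\item[(iv)] $u(x)=u_p(x,0,0,\ldots)$ for some $p\in X_A$.
\end{itemize}
\end{theorem}

The proof uses a dynamical description of $X_A$.

\begin{lemma}
\label{Lattr}
(a) A point $p\in\cF$ lies in $X_A$ if and only if the curve $x\mapsto e^{xA}p$ extends to a morphism on $\mathbb P^1$ with the value $o$ at $\infty$.\\
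(b) Every $B\in\fp$ that commutes with $A$ generates an algebraic action of the additive group on $X_A$.
\end{lemma}
{\bf Proof.} (a) In an equivariant projective embedding, $e^{xA}p_a$ is represented by a vector $\sum_\mu e^{\mu x}y_\mu(x)$, where the $y_\mu$ are polynomials with values in distinct eigenspaces of $A^{ss}_a$. If this curve is algebraic, only one $\mu$ occurs, so the curve lies in the fixed locus of $A_a^{ss}$. If moreover its limit is $o$, then $p_a\in X_a$.

Conversely, $X_A$ is a union of connected projective varieties $X'$, where each $X'$ is a product of the components through $o$ of fixed loci in Schubert varieties. On $X'$ the flow $e^{xA}$ is an algebraic action of the additive group, so each orbit tends to a fixed point. We claim that $o$ is the only fixed point. By Horrocks' theorem \cite{Ho}, the fixed locus of the additive group on a connected projective variety is connected. It is therefore enough to show that $o$ is isolated in it. This follows if the open set $X'\cap\cF^\circ$ contains only countably many fixed points.

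Let $\gamma o$ be such a point. Then $\Ad(\gamma^{-1})A$ lies in the Lie algebra of every $\cP_a$, hence in $\fp$. It also lies in $\Lambda+\bar\fg^{\le0}$, hence in $\Lambda+\fb$. Multiplying $\gamma$ on the right by an element of $N$, which fixes $o$, we may assume that
\[
\Ad(\gamma^{-1})A=\Lambda+\tilde u,\qquad \tilde u\in V,\quad\gamma\in N_- .
\]
The operators $\ad(\Lambda+\tilde u)$ and $\ad A$ on the free $\C[\lambda]$-module $\fp$ have the same characteristic polynomial. Setting $\lambda=0$ determines the spectrum of $e+\tilde u$ on the faithful $\fl$-module $\fp/\lambda\fp$. This leaves finitely many possibilities for the invariants of $e+\tilde u$, and hence for $\tilde u$.

Two loops $\gamma$ with the same $\tilde u$ differ by a rational loop $\varphi\in N_-$ that commutes with $A$ and has poles only over a fixed finite set of values of $\lambda$. The centralizer of $A$ is a torus over $\C(\lambda)$, and it splits on some connected compact curve. The characters of $\varphi$ are rational functions on this curve. They equal $1$ over $\lambda=\infty$, so they are determined by their divisors, which are supported on a fixed finite set. Hence there are only countably many $\varphi$, and the claim is proved.

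(b) The element $B$ commutes with $A_a^{ss}$, so it preserves each factor of $X'$. Suppose that its semisimple part acts non-trivially on one of them. Then that factor meets the projectivizations of two distinct weight spaces of the torus generated by this semisimple part. The two intersections are disjoint, closed and stable under $e^{xA}$. Each of them contains a fixed point of $e^{xA}$, which contradicts the claim proved in (a). \hfill$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{Tmain}.} (a) By Lemma \ref{Lattr}, the left-hand side of \eqref{orbit} is algebraic in $t$ and tends to $o$ as $x\to\infty$. Hence $\gamma(t)$ exists for generic $t$, is rational in $t$, and tends to $1$ as $x\to\infty$. Write $p=go$ with $g\in\cG(\C(\lambda))$. The loop
\[
Y=\gamma(t)^{-1}\exp\Big(\sum_jt_jB_j\Big)g
\]
lies in $\cP_a$ for all $a$. Therefore
\[
\tilde M_j:=\frac{\partial Y}{\partial t_j}Y^{-1}=\Ad(\gamma^{-1})B_j-\gamma^{-1}\frac{\partial\gamma}{\partial t_j}
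\]
lies in $\fp$, and so $\tilde M_j=\pi\Ad(\gamma^{-1})B_j$. For $j=1$ we get
\[
\gamma^{-1}(\partial-A)\gamma=\partial-\Lambda-q,
\]
where $q\in\fb$ is rational and tends to $u_\infty$.

Let $U_\infty$ be the value of $U$ on the constant potential $u_\infty$. The loop $\gamma^{-1}e^{U_\infty}$ brings the last operator to the form \eqref{dress}, so its series $R_{\Lambda_j}$ is $\Ad(\gamma^{-1}e^{U_\infty})\Lambda_j$. Since $B_j-e^{\ad U_\infty}\Lambda_j\in\bar\fg^{<0}$, we obtain $\tilde M_j\in\pi R_{\Lambda_j}+\fn$. This relation is preserved by the gauge transformation $n(t)\in N$ that gives the canonical form. The compatibility conditions of the equations for $nY$ are thus the equations \eqref{flow} for $u_p$. Both $u_p$ and $n$ are differential polynomials in $q$. So they are rational, and they tend to $u_\infty$ and $1$ respectively.

Now set $t_j=0$ for $j>1$, and put $\Theta=n\gamma^{-1}$. Then $\Theta e^{xA}$ is a fundamental solution for $L$, and $\Theta$ is rational in $x$ with $\Theta(\infty)=1$. The ratio of two such functions $\Theta$ has the form $e^{xA}Ce^{-xA}$, is rational, and tends to $1$. For semisimple $A(z)$ this forces $C=1$. So the initial value of $u_p$ determines $\Theta$, and hence $e^{xA}p=\Theta^{-1}o$.

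(b) By Theorem \ref{Tres}, each of (i) and (ii) implies (iii). By (a), condition (iv) implies (i). It also implies (ii), since the fundamental solution $nY$ is regular at every $z\in\C^\times$ and meromorphic in $x$. It remains to deduce (iv) from (iii). After a translation we may assume that $0\in\Omega$.

{\it Step 1: a point of $\cF$.} The elements $A$ and $R(0)$ are defined over $\C(\lambda)$, are regular semisimple, and have the same invariants. The loops conjugating one to the other form a torsor under a torus over $\C(\lambda)$. Such a torsor has a rational point, since $\C(\lambda)$ has cohomological dimension $1$ \cite{Se}. So there is $g\in\cG(\C(\lambda))$ with $\Ad(g^{-1})A=R(0)$.

The loop $s=e^{-U(0)}g^{-1}e^{U_\infty}$ commutes with $A_0$, so it lies in $\mathbf T((z^{-1}))$. Its order at $z=\infty$ is a $\sigma$-invariant cocharacter, hence zero. Its value at $z=\infty$ lies in $\mathbf A^\sigma$, which is connected \cite{St} and so equals $\exp\fg^0$. This value fixes $\Lambda$, hence each $e_i$, so it is central. Multiplying $g$ by a central element, we may assume that $s\in S_-$ and $g\in N_-$. Put $p=go$.

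{\it Step 2: $u$ is rational.} For small $x$ let $Y$ solve $Y'=(\Lambda+u)Y$ with $Y(0)=1$. Then $Y(x)\in\cP_a$ for all $a$. The function $\Theta=Yg^{-1}e^{-xA}$ solves
\[
\Theta'=(\Lambda+u)\Theta-\Theta A,\qquad\Theta(0)=g^{-1}.
\]
In a faithful representation of $\mathbf A$, its Taylor coefficients in $x$ are rational functions of $z$. Their finite poles lie in a fixed finite set and have bounded order. By \eqref{dress}, the same Cauchy problem has the $N_-$-valued solution
\[
e^{U(x)}\exp\Big(\int_0^x\big(H(x')-H(\infty)\big)dx'\Big)\,s\,e^{-U_\infty}.
\]
So these Taylor coefficients are also regular at $z=\infty$, and they span a finite-dimensional space of rational functions. Consequently $\Theta(x)$ lies in this space and in $N_-$, and
\[
e^{xA}p=\Theta(x)^{-1}o,\qquad L=\Theta(\partial-A)\Theta^{-1},\qquad R=\Ad(\Theta)A .
\]

Write $\Theta=n\gamma^{-1}$ with $n\in N$ and $\gamma\in U_-$. The curve $e^{xA}p=\gamma(x)o$ is an entire curve in a projective variety, and it meets $\cF^\circ$. Hence $\gamma(x)$ extends meromorphically to $\C$. The same holds for $n$ and $u$, because $L$ is the canonical form of $\gamma^{-1}(\partial-A)\gamma$. Since $u$ is holomorphic at $\infty$, it is rational.

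{\it Step 3: normalization at $x=\infty$.} Fix a large $z$. Near $x=\infty$ the function $R$ is holomorphic with values in the orbit of $A(z)$. So $R=\Ad(\Theta_1)A$, where $\Theta_1$ is holomorphic at $\infty$ and $\Theta_1(\infty)=1$. Then $\Theta=\Theta_1\varphi$, where $\varphi$ takes values in the torus centralizing $A(z)$. The equation for $\Theta$ gives, in the notation of Lemma \ref{Lexp},
\[
\varphi'\varphi^{-1}=\frac{\mu(z)}x+O(x^{-2}),\qquad\mu(z)=\Pi u_1 .
\]
The function $\varphi$ is single-valued, so $\ad\mu(z)$ has integer eigenvalues. As $z\to\infty$, the element $u_1\in\fg^{\le0}$ tends to a $\sigma$-invariant vector of $\fa$, and $\Pi$ tends to the projection onto $\ft$. Since $\ft^\sigma=0$, we have $\mu(z)\to0$. Thus $\mu(z)=0$ for all large $z$.

For these $z$ the function $\Theta$ is holomorphic at $x=\infty$, and its value there commutes with $A(z)$. As $\Theta(x)$ ranges over a finite-dimensional space of rational functions of $z$, it follows that $\Theta$ is rational in $x$ and that $\Theta(\infty)$ is a rational loop in $N_-$ commuting with $A$. Replace $g$ by $\Theta(\infty)g$, and accordingly $\Theta$ by $\Theta\,\Theta(\infty)^{-1}$. Now the curve $e^{xA}p=\Theta(x)^{-1}o$ is algebraic and tends to $o$. By Lemma \ref{Lattr}, $p\in X_A$, and by Step 2, $u$ is the initial value of $u_p$. \hfill$\square$

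\begin{corollary}
\label{Cor}
Let $j>1$ be prime to $h$. The rational solutions $u(x,t_j)$ of the $j$-th equation that are bounded as $x\to\infty$ for generic $t_j$ correspond bijectively to the points of $\bigsqcup_{A\in\Lambda+V}X_A$. Those that vanish at infinity correspond to the points of $G/P$. For $J=\{m\}$ the latter are the solutions with tau-functions $\tau_{w;c}$.
\end{corollary}
{\bf Proof.} Apply Theorem \ref{Tmain} at a generic value of $t_j$, and note that a holomorphic solution of an evolution equation is determined by its initial value. For $u_\infty=0$ we have $B_j=\Lambda_j$, and \eqref{orbit} becomes \eqref{tau}. \hfill$\square$

\section{Comparison with the reductions of KP and CKP}
\label{S6}

For $A_r^{(1)}$, $D_r^{(1)}$ and $E_r^{(1)}$ with $m=0$, the set $W^0$ is in bijection with the root lattice of $\fa$ by $w\omega_0=\omega_0+\mu-\frac12|\mu|^2\delta$. By Theorem \ref{Ttau}, the degrees of the polynomial tau-functions are the numbers
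\[
\frac h2|\mu|^2-\hgt\mu .
\]
For $A_1^{(1)}$ these are the triangular numbers of \cite{AMM}, and for $A_{n-1}^{(1)}$ they are the sizes of the $n$-periodic partitions of \cite{KL1}. For $E_8^{(1)}$ they are $15|\mu|^2-\hgt\mu$. All exponents of $E_8^{(1)}$ are prime to $30$, so Corollary \ref{Cor} applies to every equation of that hierarchy with $j>1$.

The Kaup--Kupershmidt equation corresponds to $A_2^{(2)}$ with $m=1$, $h=6$ and $j=5$. There is one cell of each dimension. The cells of dimension $1,2,3,4$ carry tau-functions of degree $1,5,8,16$. These are the sizes of the partitions $(0|0)$, $(2|2)$, $(3,0|3,0)$, $(5,2|5,2)$ found in \cite{KL3}. There the constants in the determinant are subject to polynomial constraints, whereas in \eqref{Giam} they are free. In exchange, \eqref{Giam} gives a power of the tau-function, and the root is fixed by \eqref{hook}.

We add two observations.
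\begin{itemize}
\item For the usual hierarchy of a simple Lie algebra of rank $r$, the discriminant of $A$ has degree $r$ in $\lambda$, and its roots are simple for generic $u_\infty$. Then \eqref{product} becomes $X_A=\Gr(sl_2)^r$. So in every type the rational solutions on a generic constant background are labelled by $r$-tuples of Adler--Moser polynomials. At $u_\infty=0$ these $r$ factors are replaced by the single factor $\Gr(\fa)$.
\item The condition on $j$ cannot be dropped. In the fourth Gelfand--Dickey hierarchy, where $h=4$, the operator $(\partial^2+f)^2$ is stationary under the $t_2$-flow for every function $f(x)$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Comm. Math. Phys. 61 (1978).
\bibitem{AMM} H. Airault, H. McKean, J. Moser, Rational and elliptic solutions of the Korteweg--de Vries equation and a related many-body problem, Comm. Pure Appl. Math. 30 (1977).
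\bibitem{CDY} M. Cafasso, A. du Crest de Villeneuve, D. Yang, Drinfeld--Sokolov hierarchies, tau functions, and generalized Schur polynomials, SIGMA 14 (2018), 104.
\bibitem{Do} A. V. Domrin, Meromorphic extension of solutions of soliton equations, Izv. Math. 74 (2010); Holomorphic solutions of soliton equations, Trans. Moscow Math. Soc. 82 (2021).
\bibitem{DS} V. Drinfeld, V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985).
\bibitem{DG} J. Duistermaat, F. A. Gr\"unbaum, Differential equations in the spectral parameter, Comm. Math. Phys. 103 (1986).
\bibitem{FZ} S. Fomin, A. Zelevinsky, Double Bruhat cells and total positivity, J. Amer. Math. Soc. 12 (1999).
\bibitem{GUW} F. Gesztesy, K. Unterkofler, R. Weikard, On a theorem of Halphen and its application to integrable systems, J. Math. Anal. Appl. 251 (2000).
\bibitem{GM} A. Grigorev, E. Mukhin, Monodromy free Schr\"odinger operators and affine $\mathfrak{sl}_2$ master functions, arXiv:2605.30164.
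\bibitem{He} J. Heinloth, Uniformization of $\mathcal G$-bundles, Math. Ann. 347 (2010).
\bibitem{HM} T. Hollowood, J. L. Miramontes, Tau-functions and generalized integrable hierarchies, Comm. Math. Phys. 157 (1993).
\bibitem{Ho} G. Horrocks, Fixed point schemes of additive group actions, Topology 8 (1969).
\bibitem{Il} P. Iliev, Higher-order heat equation and the Gelfand--Dickey hierarchy, arXiv:2108.10857.
\bibitem{Kac} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem{KL1} V. Kac, J. van de Leur, Equivalence of formulations of the MKP hierarchy and its polynomial tau-functions, Jpn. J. Math. 13 (2018).
\bibitem{KL2} V. Kac, J. van de Leur, Polynomial tau-functions of BKP and DKP hierarchies, J. Math. Phys. 60 (2019).
\bibitem{KL3} V. Kac, J. van de Leur, The generalized Giambelli formula and polynomial KP and CKP tau-functions, arXiv preprint, November 2022.
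\bibitem{KL4} V. Kac, J. van de Leur, Polynomial tau-functions of the $n$-th Sawada--Kotera hierarchy, Mathematics 12 (2024), 681.
\bibitem{KW} V. Kac, M. Wakimoto, Exceptional hierarchies of soliton equations, Proc. Sympos. Pure Math. 49 (1989).
\bibitem{Ko} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963).
\bibitem{Kr} I. Krichever, Rational solutions of the Kadomtsev--Petviashvili equation and integrable systems of $N$ particles on a line, Funct. Anal. Appl. 12 (1978).
\bibitem{LWZ} S.-Q. Liu, C.-Z. Wu, Y. Zhang, Virasoro constraints for Drinfeld--Sokolov hierarchies and equations of Painlev\'e type, arXiv:1908.06707.
\bibitem{MV} E. Mukhin, A. Varchenko, Critical points of master functions and flag varieties, Commun. Contemp. Math. 6 (2004).
\bibitem{PR} G. Pappas, M. Rapoport, Twisted loop groups and their affine flag varieties, Adv. Math. 219 (2008).
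\bibitem{PK} D. Peterson, V. Kac, Infinite flag varieties and conjugacy theorems, Proc. Nat. Acad. Sci. USA 80 (1983).
\bibitem{SW} G. Segal, G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985).
\bibitem{Se} J.-P. Serre, Galois cohomology, Springer, 1997.
\bibitem{St} R. Steinberg, Endomorphisms of linear algebraic groups, Mem. Amer. Math. Soc. 80 (1968).
\bibitem{VWo} A. Varchenko, T. Woodruff, Critical points of master functions and mKdV hierarchy of type $A_{2n}^{(2)}$, arXiv:1702.06169; of type $C_n^{(1)}$, arXiv:1811.03425.
\bibitem{VW} A. Varchenko, D. Wright, Critical points of master functions and integrable hierarchies, Adv. Math. 263 (2014).
\bibitem{W} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, Invent. Math. 133 (1998).
\end{thebibliography}

\end{document}
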